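\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{que}{Question}[section]
\newtheorem{conj}{Conjecture}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Every rational number in $[0,1)$ is the codegree Tur\'an density\\ of a linear $k$-graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The codegree Tur\'an density $\pi_{\co}(F)$ of a $k$-graph $F$ is the limit of the largest minimum codegree of an $n$-vertex $F$-free $k$-graph, divided by $n$. Fang and Chen showed that linear $k$-graphs can have arbitrarily small positive codegree Tur\'an density. We prove that for every $k\ge3$ and every rational $\alpha\in[0,1)$ there is a linear $k$-graph $F$, of arbitrarily large girth, with $\pi_{\co}(F)=\alpha$. This confirms a conjecture of Gao, Pikhurko, Rong and Sun and answers a question of Mubayi and Zhao, neither of which required linearity. The proof combines an analysis of homomorphisms from products to cyclic patterns with weak regularity and a random sparsification.
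\end{abstract}

\section{Introduction}

Let $H$ be a $k$-uniform hypergraph, or $k$-graph. Its minimum codegree $\delta_{\co}(H)$ is the largest $d$ such that every set of $k-1$ vertices lies in at least $d$ edges. For a $k$-graph $F$, let $\ex_{\co}(n,F)$ be the maximum of $\delta_{\co}(H)$ over all $F$-free $k$-graphs $H$ on $n$ vertices. Mubayi and Zhao \cite{MZ} proved the existence of the limit
\[
\pi_{\co}(F)=\lim_{n\to\infty}\frac{\ex_{\co}(n,F)}{n},
\]
the \emph{codegree Tur\'an density} of $F$. Families of $k$-graphs are treated in the same way.

For families with $k\ge3$, much is known about the possible values. They are dense in $[0,1)$ by \cite{MZ}. Gao, Pikhurko, Rong and Sun \cite{GPRS} obtained every rational number in $[0,1)$ from a finite family, and infinite families give every real number in $[0,1)$; see \cite{GPRS2} and the references there. The corresponding statements for one forbidden $k$-graph were left as problems.

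\begin{que}[Mubayi and Zhao \cite{MZ}; see also \cite{PS}]\label{que}
For $k\ge3$, is the set $\{\pi_{\co}(F):F\text{ is a $k$-graph}\}$ dense in $[0,1]$?
\end{que}

\begin{conj}[Gao, Pikhurko, Rong and Sun \cite{GPRS}]\label{conj}
For $k\ge3$, every rational number in $[0,1)$ equals $\pi_{\co}(F)$ for some $k$-graph $F$.
\end{conj}

Keevash and Zhao \cite{KZ} realized the values $1-1/r$. Piga and Sch\"ulke \cite{PS} showed that $0$ is an accumulation point of the set in Question \ref{que}, and Li, Liu, Sch\"ulke and Sun \cite{LLSS} did the same for each $1-1/r$. Ai, Ding, Liu and Yang \cite{ADLY} proved that the set is closed under $\alpha\mapsto1/(2-\alpha)$. Most recently, Xiao and Yang \cite{XY} showed that every real number field is generated by members of the set that are arbitrarily close to $1$.

A $k$-graph is \emph{linear} if no two edges share two vertices. Ding, Lamaison, Liu, Wang and Yang \cite{DLLWY} conjectured a description of the $3$-graphs with $\pi_{\co}(F)=0$, since proved in \cite{YFC,KPSS}, and asked whether linear $3$-graphs can have arbitrarily small positive density. Fang and Chen \cite{FC} answered this for all $k\ge 3$: for each $\varepsilon>0$ they constructed a linear $k$-graph $F$ with $0<\pi_{\co}(F)<\varepsilon$.

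We show that the density of a linear $k$-graph can be prescribed exactly, anywhere in $[0,1)$, and that all short cycles can be excluded. A \emph{cycle} of length $\ell\ge2$ consists of distinct vertices $v_i$ and distinct edges $e_i$, $i\in\Z_\ell$, with $v_i,v_{i+1}\in e_i$. The \emph{girth} is the least length of a cycle, so linear means girth greater than $2$. Our main result is the following.

\begin{theo}\label{main}
Let $k\ge3$ and $g\ge2$ be integers and let $\alpha\in[0,1)$ be rational. There is a $k$-graph $F$ of girth greater than $g$, and hence linear, with $\pi_{\co}(F)=\alpha$.
\end{theo}

Theorem \ref{main} contains the theorem of Fang and Chen, proves Conjecture \ref{conj}, and answers Question \ref{que} affirmatively. The $k$-graphs it produces are very large, and it says nothing about which irrational values occur.

The main cases are $k\in\{3,4\}$ and $\alpha<1/2$. We build $F$ from a product of small structures, one of which occurs in every host of codegree density above $\alpha$. Products were used for upper bounds in \cite{DLLWY}. The closest work in method is \cite{XY}, where a matching lower bound for a product is obtained at densities near $1$. The difficulty is that a product may map homomorphically to a target although none of its factors does. We design targets of codegree density $\alpha$ for which this does not happen. They are built on cyclic intervals of residues, as are the constructions in \cite{GPRS}; sums modulo an integer appear in \cite{PS,FC}. Our use of winding numbers is in the spirit of work on Hedetniemi's conjecture for cycles \cite{HHMN}.

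\section{Preliminaries}

This section collects the definitions and the known tools used in the proof.

\begin{defi}
A \emph{$k$-pattern} $T$ is a finite set with a probability measure $\mu$ and a family of $k$-element multisets, called edges. For a $(k-1)$-element multiset $f$, let $N(f)$ be the set of points $z$ such that $f+z$ is an edge, and put $\delta(T)=\min_f\mu(N(f))$.
\end{defi}

We write $F\to T$ if there is a homomorphism from $F$ to $T$, that is, a map sending edges to edges. If a $k$-graph $F$ satisfies $F\not\to T$, then the blow-ups of $T$ with part sizes given by $\mu$ are $F$-free, so $\pi_{\co}(F)\ge\delta(T)$.

\begin{lem}[Mubayi and Zhao \cite{MZ}]\label{blow}
Blowing up a $k$-graph does not change its codegree Tur\'an density. Consequently, $F\to F'$ implies $\pi_{\co}(F)\le\pi_{\co}(F')$.
\end{lem}

The next lemma is a form of the sparse incomparability lemma. We recall the standard proof.

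\begin{lem}[Ne\v set\v ril and R\"odl \cite{NR}; Feder and Vardi \cite{FV}]\label{sparse}
Let $F_0$ be a $k$-graph and $T$ a $k$-pattern with $F_0\not\to T$. For every $g\ge 2$ there is a $k$-graph $F$ of girth greater than $g$ with $F\to F_0$ and $F\not\to T$.
\end{lem}
\begin{proof}
Blow up each vertex of $F_0$ to $q$ vertices, with $q$ large, and keep each edge independently with probability $q^{1-k+1/(2g)}$. The expected number of cycles of length at most $g$ is $O(\sqrt q)$. By Chernoff's bound and a union bound over $2^{O(q)}$ choices, with high probability any $k$ sets of size at least $q/|T|$, one in each part of an edge of $F_0$, span at least $q$ edges. Delete an edge from each short cycle to obtain $F$. If $F\to T$, then choosing a most frequent image in each part gives $F_0\to T$.
\end{proof}

\begin{defi}
A \emph{system} $Y$ is a finite set with a probability measure $\mu$ and, for each $x\in Y$, a graph $G_x$ on $Y$ in which loops are allowed. Let $N(x,y)$ be the neighbourhood of $y$ in $G_x$, and put $\delta(Y)=\min_{x,y}\mu(N(x,y))$. The system is \emph{symmetric} if $N(x,y)=N(y,x)$ for all $x,y$. Symmetric systems are the same as $3$-patterns.
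\end{defi}

Points of weight zero are allowed. A homomorphism of systems is a map $\varphi$ with $\varphi(N(x,y))\subseteq N(\varphi(x),\varphi(y))$ for all $x,y$. In a product of systems, $N(x,y)=\prod_iN(x_i,y_i)$. Unless another measure is named, a subset of positive weight is regarded as a system with the normalized measure. A nonempty set $X$ is \emph{closed} if $N(x,y)\subseteq X$ for all $x,y\in X$.

We write $x\Rightarrow z$ if $z\in N(x,x)$. This defines a digraph, and arcs, closed walks and strong components of a system refer to it. A strong component is \emph{terminal} if no arc leaves it.

In a graph without isolated vertices, two vertices are in the same \emph{class} if a walk of even length joins them. Every neighbourhood lies in a class, every class contains a neighbourhood, and adjacency induces an involution on the classes. Since a walk can be lengthened by two steps, the classes of $G_x$ in a product are the products of classes of the graphs $G_{x_i}$.

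Finally, whenever $\alpha=b/a$ with positive integers $b<a$, not necessarily coprime, we put
\[
I(u)=\{u+1,\dots,u+b\}\subseteq\Z_a\qquad(u\in\Z_a).
\]

\section{Proof of the main theorem}

\subsection{Good systems}

The strict inequality $\delta(Y)>\alpha$ need not hold in any subsystem of bounded size. We therefore use the following substitute.

\begin{defi}\label{gooddef}
Let $0<\alpha<1$ and let $K>1/\alpha$ be an integer. A system $Y$ is \emph{$(\alpha,K)$-good} if $\delta(Y)>\alpha-1/K$ and, for every colouring $\chi$ of $Y$ with at most $K$ colours, there are a set $U\supseteq\supp\mu$ and a probability measure $\nu$ concentrated on $\chi(U)$ such that
\[
\nu\bigl(\chi(N(x,y))\bigr)>\alpha\qquad\text{for all }x,y\in U.
\]
\end{defi}

If $\delta(Y)>\alpha$, then $Y$ is $(\alpha,K)$-good: take $U=Y$ and let $\nu$ be the image of $\mu$. Goodness is preserved when $\alpha$ or $K$ decreases. A closed subset of an $(\alpha,K+1)$-good system is $(\alpha,K)$-good, as one sees by giving its complement an extra colour.

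\begin{lem}\label{bounded}
For all $\alpha$ and $K$ there is an $M$ such that every system $Y$ with $\delta(Y)>\alpha$ has a subset of at most $M$ points which is $(\alpha,K)$-good for a suitable measure.
\end{lem}
\begin{proof}
Put $L=2^K$. For every list of $L$ pairs $(x,y)$, fix a representative of each nonempty atom of the Boolean algebra generated by their sets $N(x,y)$. With arbitrary values for empty atoms, this defines $2^L$ operations $Y^{2L}\to Y$.

Let $S_0$ consist of $n$ independent $\mu$-random points, and obtain $S_{r+1}$ by adding to $S_r$ all values of the operations on $S_r$. The points of $S_K$ are given by polynomially many expressions, each involving a bounded number of the random points, with bounds depending only on $K$. By Hoeffding's inequality and a union bound, for $n$ large in terms of $K$ we can choose the sample so that its empirical measure gives weight greater than $\alpha-1/K$ to $N(x,y)$ for all $x,y\in S_K$. Equip $S_K$ with this measure.

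Let $\chi$ colour $S_K$ with at most $K$ colours. Then $\chi(S_r)=\chi(S_{r+1})$ for some $r<K$; put $U=S_r$. The sets $\chi(N(x,y)\cap S_K)$ with $x,y\in U$ take at most $L$ values. Choose a list of $L$ pairs in $U$ giving all these values, and move the $\mu$-weight of each atom to its representative in $S_{r+1}$. The image $\nu$ of this measure under $\chi$ is as required.
\end{proof}

\begin{lem}\label{circle}
Let $\alpha=b/a$, let $K>a$, and let $Y$ be $(\alpha,K)$-good. There is no nonempty $X\subseteq Y$ with a map $\psi:X\to\Z_a$ such that every $x\in X$ has some $y\in\{x\}\cup\supp\mu$ with
\[
N(x,y)\subseteq X\quad\text{and}\quad\psi(N(x,y))\subseteq I(\psi(x)).
\]
\end{lem}
\begin{proof}
Suppose otherwise; then $\mu(X)>0$. Extend $\psi$ to $Y$ with one extra colour and take $U,\nu$ from Definition \ref{gooddef}. The set $D=\psi(U\cap X)$ is nonempty and carries all the $\nu$-weight in $\Z_a$, and $\nu(I(u))>\alpha$ for each $u\in D$. From $u\in D$, jump to the last point of $D$ in $I(u)$. These jumps eventually form a cycle, say with $m$ jumps going $r$ times around $\Z_a$. Each jump has length at most $b$ and passes weight greater than $\alpha$, counting its endpoint. Hence $m\alpha<r\le mb/a$, a contradiction.
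\end{proof}

In the next two subsections $P=Y_1\times\dots\times Y_t$ is a product of good systems. After choosing a direction $i$, we write $P=Y_i\times W$ and call $\{x\}\times W$ a \emph{row} and $Y_i\times\{w\}$ a \emph{line}. An empty product is one point with a loop. All neighbourhoods in these products are nonempty.

\subsection{Products of symmetric systems}

\begin{lem}\label{three}
For every rational $\alpha\in(0,1/2)$ there are a $3$-pattern $T$ with $\delta(T)\ge\alpha$ and an integer $K$ such that no finite product of $(\alpha,K)$-good symmetric systems has a homomorphism to $T$.
\end{lem}
\begin{proof}
In each of three cases we define $T$ and derive a contradiction from a homomorphism $\varphi:P\to T$.

\medskip\noindent\textbf{Case 1: $\alpha<1/3$.}
Write $\alpha=b/a$ with $3\mid a$, and take $K=a+1$. Split $\Z_a$, with the uniform measure, into consecutive intervals $V_0,V_1,V_2$ of length $a/3\ge b+1$, indexed by $\Z_3$. The edges of $T$ are
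\[
\{u,u,v\}\text{ with }v\in I(u),\qquad\{u,u',v\}\text{ with }u,u'\in V_j,\ u\ne u',\ v\in V_{j+1}.
\]
We have $N(u,u)=I(u)$ and $N(u,u')\supseteq V_{j+1}$ for distinct $u,u'\in V_j$. Also $N(u,v)\supseteq V_j\setminus\{u\}$ for $u\in V_j$ and $v\in V_{j+1}$. Thus $\delta(T)\ge\alpha$. Define $p:P\to\Z_3$ by $\varphi(x)\in V_{p(x)}$. Then
\begin{equation}\label{types}
p\text{ maps every edge of $P$ to a multiset }\{j,j,j\}\text{ or }\{j,j,j+1\}.
\end{equation}

We first show that $p$ takes all three values on every row. Fix a direction $i$, and suppose that the set $X$ of $x\in Y_i$ whose rows miss a value is nonempty. For $x\in X$, choose $j$ such that the row of $x$ has values in $\{j,j+1\}$ and $p(x,u)=j$ for some $u$. Let $x\Rightarrow z$. For any $w\in W$, take $v\in N(u,w)$. Applying \eqref{types} to the edge $\{(x,u),(x,v),(z,w)\}$ gives $p(z,w)\in\{j,j+1\}$. In particular $z\in X$.

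Fix a directed cycle $C$ in $W$, possibly a loop, and let $\psi(x)$ be the first of the points $\varphi(x,w)$, $w\in C$, in the interval $V_j\cup V_{j+1}$. If $x\Rightarrow z$ and $w\Rightarrow w'$ is an arc of $C$, then $\varphi(z,w')$ is between $1$ and $b$ steps after $\varphi(x,w)$. These steps stay inside $V_j\cup V_{j+1}$, since they cannot cross $V_{j+2}$. Taking minima over $C$ gives $\psi(z)\in I(\psi(x))$. This contradicts Lemma \ref{circle}.

Next, for $y,y'\in Y_i$, write $y\sim y'$ if $p(y,\cdot)=p(y',\cdot)$. We claim that $y\sim y'$, $z\in N(c,y)$ and $z'\in N(c,y')$ imply $z\sim z'$. Suppose that $p(z,w)\ne p(z',w)$. For any $u\in W$, take $v\in N(u,w)$. The pair of values $p(c,u),p(y,v)$ has two different completions in \eqref{types}, which forces
\[
\{p(z,w),p(z',w)\}=\{p(c,u),p(c,u)+1\}.
\]
So $p(c,u)$ does not depend on $u$, contrary to the previous step. This proves the claim.

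It follows that each $G_c$, $c\in Y_i$, induces an involution of $Y_i/{\sim}$. The map $p$ is well defined on $Q=\prod_i(Y_i/{\sim})$, and each $c\in P$ induces an involution $\sigma_c$ of $Q$. Let $Q_j$ be the part of $Q$ on which $p=j$. If $p(c)=j$, then $\sigma_c(Q_{j+1})\subseteq Q_j$ by \eqref{types}. As $p$ is surjective, $|Q_{j+1}|\le|Q_j|$ for all $j$, so the three sizes are equal. Hence $\sigma_c$ exchanges $Q_j$ and $Q_{j+1}$ whenever $p(c)=j$. In particular, $c\Rightarrow z$ implies $p(z)=p(c)+1$. Along a closed walk with $m$ arcs, $\varphi$ therefore moves a total distance $ma/3$. But each arc moves it by at most $b<a/3$, a contradiction.

\medskip\noindent\textbf{Case 2: $\alpha=1/3$.}
Let $T$ be $\Z_3$ with the uniform measure, the edges being the triples of sum $1$, and take $K=4$. Then $\varphi$ increases by $1$ along each arc, so every closed walk in $P$ has length divisible by $3$. Some $Y_i$ has the same property, since otherwise multiplying one length from each factor would give a counterexample in $P$. A terminal strong component of this $Y_i$ has a map to $\Z_3$ increasing by $1$ along each arc. This contradicts Lemma \ref{circle}.

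\medskip\noindent\textbf{Case 3: $1/3<\alpha<1/2$.}
Put $\beta=3\alpha-1\in(0,\alpha)$. Since $1/2-\beta=3(1/2-\alpha)$, iterating this substitution leads to an earlier case. By induction, let $T'$ and $K'$ work for $\beta$. Let $T$ have point set $\Z_3\times T'$, with the product of the uniform measure and the measure of $T'$. A triple is an edge if its first coordinates sum to $1$, or if they sum to $0$ and its second coordinates form an edge of $T'$. Then $\delta(T)\ge(1+\beta)/3=\alpha$. Take $K$ large in terms of $\alpha$ and $K'$. Let $p$ be the first coordinate of $\varphi$, so that
\begin{equation}\label{sum}
p(x)+p(y)+p(z)\in\{0,1\}\qquad\text{for every edge $\{x,y,z\}$ of }P.
\end{equation}

If $Y_i$ has points with $x\Rightarrow y\Rightarrow x$, choose them equal if possible, and replace $Y_i$ by $\{x,y\}$ with the uniform measure; this system has $\delta\ge1/2$. Otherwise replace $Y_i$ by a minimal closed subset. Now each $Y_i$ is $(\alpha,K-1)$-good, has $\delta(Y_i)>1/3$, and has no proper closed subset. Moreover, $x\Rightarrow y\Rightarrow x$ implies $Y_i=\{x,y\}$.

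Let $Z_i$ be the set of points of $Y_i$ with an in-neighbour. For $z\in Z_i$, the graph $G_z$ has a loop, at any in-neighbour of $z$. It has at most two classes, as each has weight greater than $1/3$. Hence
\begin{equation}\label{same}
\text{for $z\in Z_i$, both ends of every edge of $G_z$ lie in the same class.}
\end{equation}

\noindent\emph{Claim 1. A function on $Y_i$ that is constant on $N(z,y)$ for all $z\in Z_i$ and $y\in Y_i$ is constant.}

Otherwise it has two level sets $A$ and $B$, and these are the classes of $G_z$ for every $z\in Z_i$. If $z\in Z_i\cap A$ and $z'\in Z_i\cap B$, then \eqref{same} gives $N(z,z')\subseteq A\cap B$, which is impossible. So $Z_i$ lies in $A$ or in $B$, and $\mu(Z_i)<2/3$. Since $N(x,x)\subseteq Z_i$ for all $x$,
\[
\sum_{x,y\in Z_i,\ x\Rightarrow y}\mu(x)\mu(y)>\frac{\mu(Z_i)}3>\frac{\mu(Z_i)^2}2.
\]
Thus $x\Rightarrow y\Rightarrow x$ for some $x,y$. Then $Y_i=\{x,y\}=Z_i$, a contradiction.

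\medskip\noindent\emph{Claim 2. The map $p$ depends on at most one coordinate.}

Split the factors into two groups, $P=W_1\times W_2$. The set of $x\in W_1$ for which $p(x,\cdot)$ is nonconstant is empty or closed. Indeed, suppose that $p(x,\cdot)$ and $p(y,\cdot)$ are nonconstant, $z\in N(x,y)$, and $p(z,\cdot)$ is constant. The sums $p(x,u)+p(y,v)$ cover $\Z_3$, and every $N(u,v)$ is nonempty, so some edge violates \eqref{sum}.

Suppose that the claim fails. Choose a direction $i$ in which $p$ is nonconstant on some line. It is also nonconstant on some row, and hence on every row, as $Y_i$ has no proper closed subset. The $w\in W$ whose lines are nonconstant form a closed set, so we can choose such a $w$ in $Z=\prod_{j\ne i}Z_j$. By Claim 1, there are $c,x\in Y_i$ and $y,y'\in N(c,x)$ with $p(y',w)=p(y,w)+1$. Put $f=p(c,\cdot)$ and $h=p(x,\cdot)$. Applying \eqref{sum} with both $y$ and $y'$ gives
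\[
f(u)+h(v)+p(y,w)=0\qquad\text{whenever }v\in N(w,u).
\]
So $f$ is constant on each class of $G_w$. By \eqref{same}, $f(u)=f(v)$ on the edges of $G_w$, and therefore $h=-f-p(y,w)$.

For any $w'\in Z$, condition \eqref{sum} now gives
\[
f(u)-f(v)+p(y,w')-p(y,w)\in\{0,1\}\qquad\text{whenever }v\in N(w',u).
\]
The set of these differences $f(u)-f(v)$ is closed under negation, contains $0$ because $G_{w'}$ has a loop, and is not all of $\Z_3$. It is therefore $\{0\}$. Thus $f$ is constant on $N(w',v)$ for all $w'\in Z$ and $v\in W$. Applying Claim 1 in each coordinate of $W$, with the others fixed, shows that $f$ is constant. This is a contradiction, since $p$ is nonconstant on every row.

\medskip
By Claim 2, some factor has a partition $Y_i=A_0\cup A_1\cup A_2$ such that $p=j$ on $A_j\times W$. By \eqref{sum}, $N(x,y)\subseteq A_j\cup A_{j+1}$ for $x,y\in A_j$.

\medskip\noindent\emph{Claim 3. Some $A_j$ has positive weight and is $(\beta,K')$-good.}

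Put $\varepsilon=1/(K-1)$, $m_j=\mu(A_j)$ and $e_j=\alpha-m_{j+1}-\beta m_j$. Then $e_0+e_1+e_2=0$, and
\[
\mu(N(x,y)\cap A_j)>\beta m_j+e_j-\varepsilon\qquad(x,y\in A_j).
\]
If $m_j>0$ and $e_j\ge\varepsilon$ for some $j$, then $\delta(A_j)>\beta$ and we are done. Assume not. As $m_j>0=m_{j+1}$ would give $e_j\ge\alpha-\beta>\varepsilon$, all the $m_j$ are positive. Hence $-2\varepsilon<e_j<\varepsilon$ and $m_j>\alpha-\beta-\varepsilon$ for all $j$. For large $K$ this gives $\delta(A_j)>\beta-1/K'$ for all $j$.

Suppose that each $A_j$ has a colouring with at most $K'$ colours for which Definition \ref{gooddef} fails. Combine these, using disjoint sets of colours, into a colouring $\chi$ of $Y_i$, and take $U,\nu$ from the goodness of $Y_i$. Let $\nu_j$ be the total weight of the colours of $A_j$. There is a $j$ with $\nu_j>0$ and $\alpha-\nu_{j+1}\ge\beta\nu_j$: sum over $j$ if all three weights are positive, and otherwise take $\nu_j>0=\nu_{j+1}$. For $x,y\in U\cap A_j$ we get
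\[
\nu\bigl(\chi(N(x,y)\cap A_j)\bigr)>\alpha-\nu_{j+1}\ge\beta\nu_j.
\]
So $U\cap A_j$ and the normalized restriction of $\nu$ satisfy Definition \ref{gooddef} for the colouring of $A_j$, a contradiction.

\medskip
For this $j$, the sum of $p$ over every edge of $A_j\times W$ is $3j=0$. The second coordinate of $\varphi$ is thus a homomorphism $A_j\times W\to T'$. All the factors are $(\beta,K')$-good, contrary to the choice of $T'$.
\end{proof}

\subsection{Products of arbitrary systems}

For $\alpha=b/a<1/2$, let $S_{a,b}$ be the system on $\Z_a$, with the uniform measure, in which $G_u$ is the complete bipartite graph between $I(u)$ and its complement.

\begin{lem}\label{four}
If $0<\alpha=b/a<1/2$ and $K$ is large enough, then no finite product of $(\alpha,K)$-good systems has a homomorphism to $S_{a,b}$.
\end{lem}
\begin{proof}
Suppose that $\varphi:P\to S_{a,b}$, and call $\varphi(x)$ the colour of $x$. Then
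\begin{equation}\label{one}
\text{exactly one end of each edge of $G_x$ has its colour in $I(\varphi(x))$.}
\end{equation}
In particular, each arc $x\Rightarrow x'$ has a \emph{displacement} $\ell(x,x')\in[1,b]$ congruent to $\varphi(x')-\varphi(x)$.

Fix a direction $i$ and a point $w\in W$. For $x\in Y_i$, let $B_x$ be the set of $y\in Y_i$ with $\varphi(y,w)\in I(\varphi(x,w))$. By \eqref{one}, $B_x$ is a union of classes of $G_x$. If $z\in B_x$ and $y\in N(x,z)\cap\supp\mu$, then $N(x,y)\subseteq B_x$. So Lemma \ref{circle}, with $X=Y_i$ and $\psi=\varphi(\cdot,w)$, shows that some $B_x$ is empty. If $B_x$ is empty and $w\Rightarrow w'$, then
\begin{equation}\label{line}
\varphi(Y_i\times\{w'\})\subseteq I(\varphi(x,w)).
\end{equation}
To see this, given $z\in Y_i$, take $y\in N(x,z)$ and apply \eqref{one} to the edge $(y,w)(z,w')$ of $G_{(x,w)}$.

Let $Z_i$ be a terminal strong component of $Y_i$, and put $Z=\prod_iZ_i$. Each point of $Z_i$ has an in-neighbour in $Z_i$. By \eqref{line}, the colours of any line meeting $Z$ lie in an interval of $b$ residues. As $2b<a$, such a line has a well-defined last colour $u$, and $I(u)$ contains none of its colours.

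\medskip\noindent\textbf{Case 1: $\alpha>1/3$.}
Fix $i$. For $(x,w)\in Z$, let $\psi(w)$ be the last colour of the line through $(x,w)$, and let $h(x,w)\in[0,b-1]$ be congruent to $\psi(w)-\varphi(x,w)$. Consider an arc $(x,w)\Rightarrow(x',w')$ in $Z$. By \eqref{line}, the line over $w'$ has its colours in $I(\psi(w))$. Let $\lambda(w,w')\in[1,b]$ be congruent to $\psi(w')-\psi(w)$. Then $\lambda(w,w')-h(x',w')\in[1,b]$. The displacement of the arc equals
\[
\lambda(w,w')-h(x',w')+h(x,w),
\]
because the two numbers are congruent modulo $a$ and both lie in $[1,2b-1]$. So the total displacement of a closed walk in $Z$ does not depend on its $i$-th coordinate. This holds for each $i$. Hence all closed walks in $Z$ with $n$ arcs have the same total displacement $L_n$, a multiple of $a$.

For large $K$ we have $\delta(Y_i)>1/3$. Each set in the cyclic partition of $Z_i$ contains a set $N(x,x)$, so $Z_i$ has period $1$ or $2$. Thus $Z$ has closed walks with $n$ and with $n+2$ arcs for some even $n$. Repeating them gives $(n+2)L_n=nL_{n+2}$. Therefore $L_{n+2}-L_n=2L_n/n\in[2,2b]$, which is not a multiple of $a$. This is a contradiction.

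\medskip\noindent\textbf{Case 2: $\alpha\le1/3$.}
For $x,y\in Z$ on a common line, let $d(x,y)\in[1-b,b-1]$ be congruent to $\varphi(y)-\varphi(x)$. The sum of $d$ around a closed path within one line is zero. We claim the same for a square $x_1x_2x_3x_4$ in $Z$, where $x_1x_2$ and $x_3x_4$ have direction $i$ and the other two sides have direction $j\neq i$.

Otherwise the sum is $\pm a$, and by symmetry we may assume that it is $a$. Since $3b\le a$, the four colours have integer representatives
\[
u_1<u_2<u_3<u_4<u_1+a
\]
with all four gaps at most $b-1$. The square lies in a plane $Y_i\times Y_j\times\{w\}$; choose $w'$ with $w\Rightarrow w'$. Let $x$ be a point of this plane such that $I(\varphi(x))$ contains no colour of some line in the plane. Then $I(\varphi(x))$ contains all colours of a parallel line in $Y_i\times Y_j\times\{w'\}$. Indeed, if the first line is $Y_i\times\{y\}\times\{w\}$, take $y'$ adjacent to $y$ in the graph of the $j$-th coordinate of $x$, and apply \eqref{one} to $Y_i\times\{y'\}\times\{w'\}$. The other direction is symmetric.

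The line through $x_4$ and $x_1$ has colours in $[u_1+a-b+1,\,u_4+b-1]$, which is disjoint from $I(u_2)$ modulo $a$. Let $u\in[u_4,u_3+b-1]$ be the last colour of the line through $x_3$ and $x_4$, so that $I(u)$ misses this line. In the plane over $w'$ we obtain a line of direction $j$ coloured from $I(u_2)$ and a line of direction $i$ coloured from $I(u)$. These lines meet. However,
\[
b<a-2b+2\le u-u_2\le2b-2<a-b,
\]
so $I(u_2)$ and $I(u)$ are disjoint. This proves the claim.

Summing $d$ along paths from a base point, one coordinate at a time, now gives an integer function $\Phi$ on $Z$ with $\Phi\equiv\varphi\pmod a$ and $\Phi(y)-\Phi(x)=d(x,y)$ on lines. For an arc $x\Rightarrow x'$ in $Z$, the number $\ell(x,x')-\Phi(x')+\Phi(x)$ is a multiple of $a$. Changing the arc in one coordinate changes this number by at most $3(b-1)<a$, so it is the same for all arcs in $Z$. Averaging over a closed walk shows that it lies in $[1,b]$, a contradiction.
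\end{proof}

\subsection{From systems to linear hypergraphs}

\begin{defi}
Let $k\in\{3,4\}$ and let $Y$ be a system, symmetric if $k=3$. The $k$-graph $B_n(Y)$ is built on $Y\times[n]$ as follows, for all $x,y,z$ with $z\in N(x,y)$.

If $k=3$, include the edge $\{(x,s_1),(y,s_2),(z,s_3)\}$ whenever $s_1<s_2<s_3$.

If $k=4$, whenever $s_1<s_2<s_3<s_4$, take a path of length three from $(y,s_3)$ to $(z,s_4)$ with two new inner vertices. Extend each of its three edges by $(x,s_1)$ and $(x,s_2)$.
\end{defi}

A homomorphism $Y\to Y'$ induces a homomorphism $B_n(Y)\to B_n(Y')$. The next lemma is the only place where linearity is needed.

\begin{lem}\label{extract}
Let $k\in\{3,4\}$ and $\alpha>0$, and let $F$ be a linear $k$-graph with $\pi_{\co}(F)>\alpha$. For every $n\ge4$ there is a system $Y$, symmetric if $k=3$, with $\delta(Y)>\alpha$ and $F\not\to B_n(Y)$.
\end{lem}
\begin{proof}
\emph{Step 1: a measurable host.} Fix $\beta$ with $\alpha<\beta<\pi_{\co}(F)$. Take $F$-free $k$-graphs of orders tending to infinity with minimum codegree at least $\beta$ times the order, and view them as step functions on $[0,1]^k$. After measure-preserving relabellings, a subsequence converges to a symmetric measurable $\omega:[0,1]^k\to[0,1]$ in the cut norm $\sup_{A_1,\dots,A_k}|\int_{A_1\times\dots\times A_k}\cdot\,|$. This is the usual compactness argument \cite{LS}: take nested partitions from the weak regularity lemma \cite{FK}, pass to a subsequence along which all part sizes and densities converge, and take the limit of the resulting martingale.

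The homomorphism density of a linear $k$-graph is continuous in the cut norm (compare \cite{KNRS}). Indeed, one can replace the function on one edge at a time, since every other edge meets that edge in at most one vertex. So $F$ has density zero in $\omega$. Integrating over the boxes $A_1\times\dots\times A_{k-1}\times[0,1]$ shows that $\int\omega(x_1,\dots,x_{k-1},z)\,dz\ge\beta$ almost everywhere.

Let $E=\{\omega>0\}$, regarded as a subset of $(\mathbb R/\Z)^k$. Almost every $(k-1)$-tuple has a set of completions in $E$ of measure at least $\beta$, and $F$ has density zero in $E$. So does every homomorphic image of $F$, since by Lebesgue's density theorem a $k$-graph of positive density in $E$ has blow-ups of positive density.

\medskip\noindent\emph{Step 2: a random sample.} Choose integers $n\ll n'\ll R\ll L$ and $m$, with $m$ large in terms of $\alpha,\beta$ and $n'$ large also in terms of $m$. Then choose $1=\rho_1\gg\rho_2\gg\dots\gg\rho_R>0$ successively. Take independent uniform points $x_1,\dots,x_m,\xi_1,\dots,\xi_L$ of $\mathbb R/\Z$. For $i\in[m]$ and $s\in[R]$, put $y_{i,s}=x_i+\eta_{i,s}$, where the $\eta_{i,s}$ are independent and uniform in $[0,\rho_s]$. Call $\{y_{i,s}:s\in[R]\}$ the $i$-th block. Let $H$ be the $k$-graph induced by $E$ on all the $y_{i,s}$ and $\xi_r$. Their joint distribution is absolutely continuous, so almost surely they are distinct and $F\not\to H$.

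Let $s<s'$, and let $\mathbf v$ be a list of $k-2$ vertices of $H$ outside the $i$-th block, no two in the same block. Then $\mathbf v$ is uniform and independent of $x_i$ and the $i$-th block, and $(y_{i,s},x_i)$ has density at most $1/\rho_s$. Translations are continuous in $L^1$. Hence, if each $\rho_{s+1}$ is small enough, then with probability at least $0.99$ we have, for all these choices,
\begin{equation}\label{replace}
(y_{i,s},y_{i,s'},\mathbf v)\in E\quad\Longleftrightarrow\quad(y_{i,s},x_i,\mathbf v)\in E.
\end{equation}
If $k=4$, then for large $L$ we also have, with probability at least $0.99$,
\begin{equation}\label{many}
|\{r:(y_{i,s},y_{i,s'},y_{i,s''},\xi_r)\in E\}|\ge\beta L/2\qquad\text{for all $i$ and all }s<s'<s''.
\end{equation}

For $\tau\in[R]^m$, write $y_i=y_{i,\tau(i)}$ and define a structure $Y_\tau$ on $[m]$ as follows.
\begin{itemize}
\item For $k=3$, it is the $3$-pattern with uniform measure whose edges are $\{i,j,l\}$ when $(y_i,y_j,y_l)\in E$ and $\{i,i,j\}$ when $(y_i,x_i,y_j)\in E$, for distinct $i,j,l$. Call $\tau$ \emph{typical} if $\delta(Y_\tau)>\alpha$.
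\item For $k=4$, it consists of graphs $G_i$ on $[m]\setminus\{i\}$, where distinct $j,l$ are adjacent when $(y_i,x_i,y_j,y_l)\in E$. Call $\tau$ \emph{typical} if, for each $i$, the graph $G_i$ has minimum degree greater than $\alpha m$, and fewer than $\beta L/2$ indices $r$ satisfy $(y_i,x_i,y_j,\xi_r)\notin E$ for all $j\ne i$.
\end{itemize}
For fixed $\tau$, the pairs $(y_i,x_i)$ are independent and absolutely continuous, and each $y_i$ is uniform. By Hoeffding's inequality, the degree conditions fail with probability tending to zero as $m\to\infty$. By Markov's inequality, the last condition fails with probability at most $2m(1-\beta)^{m-1}/\beta$. So each $\tau$ is typical with probability at least $0.9$, and with probability at least $0.8$ half or more of all $\tau$ are typical. Fix an outcome with this property, with $F\not\to H$, and satisfying \eqref{replace} and, if $k=4$, \eqref{many}.

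\medskip\noindent\emph{Step 3: a homogeneous part.} The number of possible structures $Y_\tau$ depends only on $m$. By the theorem of Erd\H os \cite{E} that dense $m$-partite $m$-graphs contain large complete $m$-partite subgraphs, there are sets $J_1,\dots,J_m\subseteq[R]$ of size $n'$ such that all $\tau\in\prod_iJ_i$ are typical and give the same structure.

If $k=3$, let $Y$ be this structure. Send $(i,s)$ to the point of the $i$-th block indexed by the $s$-th element of $J_i$. By \eqref{replace}, this is a homomorphism $B_n(Y)\to H$.

Let $k=4$. Fix $i$, indices $s<s'<s''$ in $J_i$, and $s_j\in J_j$ for all $j\ne i$. By typicality, \eqref{many} and \eqref{replace}, there is a $j\ne i$ such that $y_{i,s''}$ and $y_{j,s_j}$ have a common neighbour $\xi_r$ in the link graph of $\{y_{i,s},y_{i,s'}\}$ in $H$. Apply the product Ramsey theorem \cite{GRS} once for each $i$. This shrinks the sets $J_i$ to size $n$ so that $j=j(i)$ can be chosen to depend only on $i$. Add the vertex $i$ to $G_i$, with the same neighbours as $j(i)$. With the uniform measure, these graphs form a system $Y$ with $\delta(Y)>\alpha$.

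Map $Y\times[n]$ into $H$ as before. Each path in the definition of $B_n(Y)$ can be mapped to a walk of length three in the link graph of the appropriate pair $\{y_{i,s},y_{i,s'}\}$. For an edge of $G_i$ not containing $i$, the two ends are adjacent by \eqref{replace}, and we go back and forth. For an edge $il$, we go from the $i$-th block through some $\xi_r$ and the $j(i)$-th block to the $l$-th block. So again $B_n(Y)\to H$.

In both cases $F\not\to H$ implies $F\not\to B_n(Y)$.
\end{proof}

\subsection{Completing the proof}

Call $\alpha$ \emph{$k$-realizable} if there are a $k$-graph $F$ and a $k$-pattern $T$ with
\[
F\not\to T\quad\text{and}\quad\pi_{\co}(F)\le\alpha\le\delta(T).
\]

\begin{lem}\label{base}
Every rational $\alpha\in[0,1/2)$ is $3$-realizable and $4$-realizable.
\end{lem}
\begin{proof}
For $\alpha=0$, take a single edge and an edgeless pattern. Let $\alpha>0$. For $k=3$, take $T$ and $K$ from Lemma \ref{three}. For $k=4$, write $\alpha=b/a$ with $a\ge6$ and take $K$ from Lemma \ref{four}. In this case let $T$ be the $4$-pattern on $\Z_a$, with the uniform measure, whose non-edges are the multisets $\{u,u,v,w\}$ with $w\notin N(u,v)$ in $S_{a,b}$. The graphs of $S_{a,b}$ have no loops, so the neighbourhood of $\{u,u,v\}$ in $T$ is exactly $N(u,v)$, of size $b$ or $a-b$. Three distinct points have at least $a-3$ completions. Hence $\delta(T)\ge\alpha$.

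Take $M$ from Lemma \ref{bounded}. Ignoring measures, there are finitely many $(\alpha,K)$-good systems on at most $M$ points. Let $P$ be their product, using only symmetric systems if $k=3$. Then $P\to Y$ for every system $Y$ with $\delta(Y)>\alpha$, symmetric if $k=3$.

Put $n=3|T|^{|P|}+1$, and suppose that $B_n(P)\to T$. Four of the sets $P\times\{s\}$ receive the same map $\varphi:P\to T$. For $k=3$, this is a homomorphism $P\to T$. For $k=4$, whenever $z\in N(x,y)$ there is a walk of length three from $\varphi(y)$ to $\varphi(z)$ in the complete bipartite graph $G_{\varphi(x)}$. So $\varphi$ is a homomorphism $P\to S_{a,b}$. This contradicts Lemma \ref{three} or Lemma \ref{four}.

By Lemma \ref{sparse}, there is a linear $F$ with $F\to B_n(P)$ and $F\not\to T$. If $\pi_{\co}(F)>\alpha$, then the system $Y$ from Lemma \ref{extract} satisfies $F\to B_n(P)\to B_n(Y)$, a contradiction. Thus $\pi_{\co}(F)\le\alpha$.
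\end{proof}

Part (i) below is the suspension construction of \cite{ADLY}; see also \cite{KZ,GPRS}. We include the proof because we need the pattern as well as the density.

\begin{lem}\label{transfer}
Suppose that $\alpha\in[0,1)$ is $k$-realizable. Then

(i) $1/(2-\alpha)$ is $k$-realizable;

(ii) $\alpha$ is $(k+2)$-realizable.
\end{lem}
\begin{proof}
Let $F$ and $T$ realize $\alpha$.

(i) Put $\gamma=1/(2-\alpha)$. Scale the weights of $T$ by $\gamma$, add a point $*$ of weight $1-\gamma$, and add all $k$-multisets containing both $*$ and a point of $T$. The resulting pattern $T^+$ has $\delta(T^+)\ge\min\{\gamma,\gamma\alpha+1-\gamma\}=\gamma$.

To form $F^+$, take $k-1$ disjoint copies of $F$. For every set $X$ of $k-1$ of their vertices, add a new copy $F_X$ of $F$ and all edges $X\cup\{v\}$ with $v\in V(F_X)$. A homomorphism $F^+\to T^+$ sends a vertex of each copy of $F$ to $*$. It therefore sends some $X$ entirely to $*$, and then maps $F_X$ into $T$. So $F^+\not\to T^+$.

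In a large $n$-vertex $k$-graph of minimum codegree at least $(\gamma+\varepsilon)n$, every neighbourhood of a $(k-1)$-set induces a $k$-graph of relative minimum codegree at least $2-1/(\gamma+\varepsilon)>\alpha$. It contains a copy of $F$ avoiding any bounded set of vertices. Hence $F^+$ can be embedded greedily, and $\pi_{\co}(F^+)\le\gamma$.

(ii) Order the points of $T$ linearly. Define a $(k+2)$-pattern $T^+$ with the same points and weights. A multiset $e$ is a non-edge exactly when its largest element $c$ is repeated and $e-\{c,c\}$ is a non-edge of $T$. Let $f$ be a $(k+1)$-multiset with largest element $c$. If $c$ is repeated in $f$, then $N_{T^+}(f)\supseteq N_T(f-\{c,c\})$. Otherwise $N_{T^+}(f)$ contains every point other than $c$. It then contains $N_T(\{c,\dots,c\})$, because $F\not\to T$ rules out constant edges. So $\delta(T^+)\ge\alpha$.

Put $q=|T|$. To form $F^+$, start with $q+1$ vertices and perform $q$ rounds. In each round, for every pair of existing vertices, add $q+1$ new disjoint copies of $F$ and extend their edges by that pair. The link of a pair in a $(k+2)$-graph is a $k$-graph of at least the same minimum codegree. So greedy embedding gives $\pi_{\co}(F^+)\le\alpha$.

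Suppose that $F^+\to T^+$. Two of the initial vertices have the same image. If two vertices have image $c$, then each copy of $F$ attached to them has a vertex with image greater than $c$, since $F\not\to T$. Among the $q+1$ copies added in the next round, two such vertices have the same image. After $q$ rounds we have found $q+1$ distinct points of $T$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
The map $\alpha\mapsto1/(2-\alpha)$ increases $1/(1-\alpha)$ by $1$, and $\alpha\in[0,1/2)$ corresponds to $1/(1-\alpha)\in[1,2)$. By Lemmas \ref{base} and \ref{transfer}(i), every rational $\alpha\in[0,1)$ is $3$-realizable and $4$-realizable. By Lemma \ref{transfer}(ii), it is $k$-realizable for every $k\ge3$.

Let $F_0$ and $T$ realize $\alpha$. Lemma \ref{sparse} gives a $k$-graph $F$ of girth greater than $g$ with $F\to F_0$ and $F\not\to T$. By Lemma \ref{blow},
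\[
\alpha\le\delta(T)\le\pi_{\co}(F)\le\pi_{\co}(F_0)\le\alpha,
\]
so $\pi_{\co}(F)=\alpha$.\hfill$\square$

\end{document}
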